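\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\sch}{\mathsf{s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Gluing beyond toric geometry]{Gluing Orbifold Amplitudes beyond Toric Geometry: An Explicit Vertex Formula for Calabi-Yau Circle Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Ross's gluing formula for the Gromov-Witten orbifold vertex from toric CY $3$-orbifolds to CY $3$-orbifolds with a single volume-preserving circle action. Orbits may move in families, and the fixed locus may contain orbifold curves of any genus. We give an explicit formula for the potential in all genera in terms of the vertices of $[\C^3/G]$, characters of wreath products, and intersection numbers of divisors. For smooth targets it is a closed formula in Schur functions.
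\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary of Results}

In \cite{Ros14}, Ross proved that the GW potential of a toric CY $3$-orbifold is obtained by gluing one local series for each torus fixed point. The series at a point with isotropy $G$ is the orbifold vertex of $[\C^3/G]$.

We show that the target need not be toric. In place of a three-dimensional torus, we ask only for an action of $\C^*$ which preserves the volume form and satisfies the compactness conditions of Section \ref{sec:targets}. Such an action can have families of compact orbits, fixed curves of any genus with any number of orbifold points, and fixed points with non-abelian isotropy. Examples include local orbifold curves, local ruled surfaces over any base, and the CY fibrations over $\proj^1$ by ALE surfaces of types $D$ and $E$. The results are as follows.\\

\noindent\textbf{Definition \ref{def:vertex}:} We attach a series $V_C$ to each component $C$ of the fixed locus. Its variables $p_\ell$ are indexed by certain invariant disks, called \textit{legs}. If $C$ is a point with abelian isotropy, $V_C$ is a specialization of Ross's vertex.\\

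\noindent\textbf{Theorem \ref{thm:gluing}:} The GW potential in all genera is
\[
Z=\exp\Big(\sum_{\ell,\ell'}E(\ell,\ell')Q^{\beta(\ell,\ell')}\frac{\partial^2}{\partial p_\ell\,\partial p_{\ell'}}\Big)\prod_C\exp(V_C)\Big|_{p=0}.
\]
Each edge term $E(\ell,\ell')$ is either an automorphism factor or is given by an intersection number of an explicit divisor.\\

The main work is to evaluate the series attached to a curve.\\

\noindent\textbf{Theorem \ref{thm:curve}:} For a compact fixed curve $C$ of genus $\gamma$ with generic isotropy $\mu_n$,
\[
\exp(V_C)=\sum_\rho Q^{|\rho|[C]}\,e^{\delta\tilde\kappa_\rho}\,W_{y_0,\rho}^{\,2-2\gamma-k}\,W_{y_1,\rho}\cdots W_{y_k,\rho}.
\]
The sum is over $n$-tuples of partitions. The points $y_1,\dots,y_k$ include all points with larger isotropy, and $y_0$ is a general point. Each $W_{y,\rho}$ is an explicit limit of Ross's vertex for the isotropy group of $y$, and $e^{\delta\tilde\kappa_\rho}$ is an explicit framing factor.\\

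Thus the conclusion of Ross's theorem holds for all of these targets: \textit{the potential is determined by the vertices of $[\C^3/G]$ and an explicit gluing algorithm}. Closed formulas for the vertex now give closed formulas for non-toric targets.\\

\noindent\textbf{Theorem \ref{thm:smooth}:} For a smooth target, every $\exp(V_C)$ is an explicit sum of Schur functions.\\

For transverse $A$-singularities, the same holds with the loop Schur functions of \cite{Ros15}. We do not evaluate the vertex of $[\C^3/G]$ for any new group $G$. A non-abelian group can occur only at an isolated fixed point with weights proportional to $(1,1,-2)$. There $V_C$ is a series of $G$-Hodge integrals of the same form as Ross's, and we do not reduce it to the abelian case.

\subsection{Context and Motivation}

The topological vertex of \cite{AKMV05} was related to localization in \cite{DF05} and established in \cite{LLLZ09,MOOP11}. Its orbifold version \cite{Ros14} was evaluated for transverse $A$-singularities in a series of papers which includes \cite{Zon12,RZ13,RZ15,Ros15}. For semi-projective toric CY $3$-orbifolds, the remodeling theorem \cite{FLZ20,FLYZ26} computes open and closed invariants by a recursion on the genus. Graph sums are also known for GKM orbifolds, with possibly non-abelian isotropy \cite{Zon16,LS18}. All of these results use a torus with finitely many orbits of dimension zero and one.

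For a general $\C^*$ action on a smooth projective variety, Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM15} reduce the GW invariants to those of the fixed locus and to integrals over spaces of broken orbits, which they study by variation of GIT. The invariants of the fixed locus are an input to their procedure. In the CY setting we evaluate both kinds of terms, and we do so for orbifolds.

Vertex formulas for some non-toric threefolds have been proposed in physics. Diaconescu, Florea and Saulina \cite{DFS06} derived one for local ruled surfaces from large $N$ duality and suggested that it should extend to a wider class of targets. Section \ref{sec:ruled} proves a formula for such surfaces, although we do not compare conventions term by term. Theorem \ref{thm:curve} for a rational curve with three orbifold points has the shape of the trivalent gluing of Hayashi and Ohmori \cite{HO17}. For a smooth curve without legs, it reduces to the antidiagonal formula of Bryan and Pandharipande \cite{BP08}.

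Our proofs use several known ideas. Grouping covers of orbits into unbroken chains appears in \cite{OP10,MM15}. The divisors in our edge terms are analogues of the canonical classes of McDuff and Tolman \cite{MT06}, and we reach them through the Seidel space, as in the theory of shift operators \cite{Iri17}. We degenerate fixed curves as in \cite{BP08} and evaluate the pieces by the method of \cite{LLZ03,Zon12,RZ13}.

\subsection{Organization of the Paper}

Section \ref{sec:prelim} fixes the targets and the notation. Section \ref{sec:vertex} defines the series $V_C$ and compares it with the toric vertex. Section \ref{sec:gluing} proves the gluing formula, and Section \ref{sec:curves} evaluates $V_C$ for curves. Section \ref{sec:examples} treats smooth targets, toric targets and local ruled surfaces. Appendix \ref{sec:app} computes the edge terms which come from families of orbits.

\section{Preliminaries}\label{sec:prelim}

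We write $\ii=\sqrt{-1}$ and denote the fractional part of $v$ by $\langle v\rangle$.

\subsection{Calabi-Yau Orbifolds with a Circle Action}\label{sec:targets}

Let $\Y$ be a connected, smooth, separated Deligne-Mumford stack of dimension $3$ over $\C$. We assume that it has trivial generic isotropy, a quasi-projective coarse space $Y$, and a nowhere vanishing volume form. Let $T=\C^*$ act on $\Y$, faithfully on $Y$, and preserve the volume form. Let $Y^+$ be the set of $y\in Y$ for which $\lim_{\tau\to0}\tau\cdot y$ exists. We impose two conditions.
\begin{itemize}
\item[(C1)] The union of the nontrivial orbits with compact closure is relatively compact.
\item[(C2)] For every compact $K\subset Y$, the set $\{\tau\cdot y: y\in K\cap Y^+,\ 0<|\tau|\leq1\}$ is relatively compact.
\end{itemize}
Condition (C1) allows the invariants to be defined by localization. Condition (C2) is used only in Appendix \ref{sec:app}.

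Both conditions hold if $Y$ is projective over an affine variety and $Y^T$ is compact. Indeed, $Y$ then has a proper equivariant map to a representation of $T$. This map sends compact orbit closures into the image of $Y^T$, and it sends $Y^+$ into the subspace of nonnegative weights.

Fixed loci of stacks are taken after passing to a finite cover of $T$ \cite{AHR20,AKLPR22}. Near a fixed point, $\Y$ is analytically $[\C^3/G]$ with $G\subset SL_3(\C)$ finite, and a cover of $T$ acts linearly and commutes with $G$. The weights are rational multiples of the generator $t$ of $H^2_T(\pt)$, and we set $t=1$ outside the appendix. They add to zero and are not all zero. Hence a component $C$ of $\Y^T$ is one of the following:
\begin{itemize}
\item a point with three nonzero weights;
\item a curve, possibly noncompact, with weights $(0,w,-w)$ and $w>0$.
\end{itemize}
The group $G$ is abelian unless two weights coincide. We call $C$ a \textit{source} if exactly one weight is negative, and a \textit{sink} if exactly one is positive. A curve is both. We write $N_C=N_C^+\oplus N_C^-$ for the normal bundle, split according to the signs of the weights.

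\subsection{Gromov-Witten Invariants}

We use the stacks of twisted stable maps of \cite{AV02,AGV08}. Cotangent classes and tangent weights at special points always refer to the coarse curve. A \textit{sector} is a component of the inertia stack, and $F^{-1}$ denotes the sector inverse to $F$. Nodes are glued using the Poincar\'e pairing of the unrigidified inertia stack. Curve classes are taken on $Y$, up to numerical equivalence.

Let $x$ be a linear combination, with formal coefficients, of the fundamental classes of the sectors of age one in $\Y$. For $\beta\neq0$, the fixed locus of $\M_{g,m}(\Y,\beta)$ is proper by (C1). The \textit{GW potential} is
\[
Z_\Y:=\exp\Big(\sum_{\beta\neq0}\sum_{g,m}\frac{\lambda^{2g-2}Q^\beta}{m!}\int_{[\M_{g,m}(\Y,\beta)^T]^{\vir}}\frac{\prod_{j}ev_j^*x}{e(N^{\vir})}\Big).
\]
Untwisted divisor insertions are omitted, since the divisor equation restores them.

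\subsection{Wreath Products}\label{sec:wreath}

We recall the characters of $\mu_n\wr S_d$ from \cite{Mac95}. A conjugacy class is a multiset $\mu$ of pairs $(d_i,\theta_i)$ with $\sum d_i=d$ and $\theta_i\in\frac1n\Z/\Z$. Its centralizer has order $z_\mu=|\aut(\mu)|\prod nd_i$, and $\mu^{-1}$ is obtained by negating the $\theta_i$.

The irreducible representations are indexed by tuples of partitions $\rho=(\rho^0,\dots,\rho^{n-1})$ of total size $|\rho|=d$. Their characters are
\begin{equation}\label{eq:char}
\chi_\rho(\mu)=\sum\prod_{j=0}^{n-1}\Big(\chi_{\rho^j}(\mu^j)\prod_{(d_i,\theta_i)\in\mu^j}e^{2\pi\ii j\theta_i}\Big).
\end{equation}
The sum is over all ways of distributing the labelled parts of $\mu$ among $\mu^0,\dots,\mu^{n-1}$ with $|\mu^j|=|\rho^j|$, and $\chi_{\rho^j}$ is a character of the symmetric group. We use \eqref{eq:char} to define $\chi_\rho(\mu)$ for arbitrary real $\theta_i$.

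Let $c(\nu)=\sum_{(i,j)\in\nu}(j-i)$ be the total content of a partition $\nu$. The class sums of $\{(2,0),(1,0),\dots\}$ and $\{(1,\theta),(1,0),\dots\}$ with $\theta\neq0$ act in $\rho$ by the scalars
\begin{equation}\label{eq:central}
n\sum_jc(\rho^j)\qquad\text{and}\qquad\sum_j|\rho^j|e^{2\pi\ii j\theta}.
\end{equation}

\section{The Vertex of a Fixed Component}\label{sec:vertex}

\subsection{Legs}

An \textit{end} is a pair $\ell=(a,F)$, where $a$ is a nonzero rational number and $F$ is a sector of $\Y^T$. It records the tangent weight and the twisting of an invariant disk. At a point $(y,h)$ of $F$, split $T_y\Y$ into three lines on which $T$ has weights $w_k$ and $h$ acts by $e^{2\pi\ii\theta_k}$, with $0\leq\theta_k<1$. Set $v_k:=w_k/a$.

An invariant disk of type $\ell$ has the local form $z\mapsto(c_kz^{v_k})$, where $z$ is the coarse coordinate. The constant $c_k$ can be nonzero only if $v_k\geq0$ and $v_k-\theta_k\in\Z$. We call the $k$th line \textit{resonant} if $v_k-\theta_k\in\Z$. Let $R(\ell)$ be the number of resonant lines, and let $R^-(\ell)$ be the number of those with $v_k<0$. The CY condition gives $\sum(v_k-\theta_k)\in\Z$, so $R(\ell)$ is $0$, $1$ or $3$.

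\begin{definition}
An end $\ell$ is a \textit{special leg} if $R(\ell)=1$ and the resonant line has $v_k>0$. It is a \textit{generic leg} if $R(\ell)=3$ and $R^-(\ell)=1$.
\end{definition}

The condition $R(\ell)=3$ says that the element $\exp(2\pi\ii/a)$ of the cover of $T$ acts on the chart as $h$. Such an $h$ exists exactly when this element acts trivially on $Y$, that is, when $s=1/a$ is an integer. In that case $h$ is unique and central, so $F$ is isomorphic to a component $C$ of $\Y^T$. We denote this end by $(C,s)$. It is a leg if and only if either $s>0$ and $C$ is a source, or $s<0$ and $C$ is a sink.

\subsection{The Disk Function}

For an end $\ell$, define
\begin{equation}\label{eq:disk}
D(\ell):=\prod_k\frac{\prod_{v_k<j<0}(w_k-ja)}{\prod_{0\leq j<v_k}(w_k-ja)},
\end{equation}
where $j$ runs over $\theta_k+\Z$ in the $k$th factor. None of the linear factors vanishes.

We will need a second expression. For an integer $N$, set
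\[
P_k(N):=\frac{\prod_{j<0}(w_k-(\theta_k+j)a)}{\prod_{j<N}(w_k-(\theta_k+j)a)},
\]
where now $j\in\Z$ and common factors are cancelled. Then $D(\ell)=\prod_kP_k(n_k)$, where
\begin{equation}\label{eq:nk}
n_k=n_k(\ell):=\begin{cases}\lceil v_k-\theta_k\rceil&\text{if }v_k\geq0,\\ \lfloor v_k-\theta_k\rfloor+1&\text{if }v_k<0.\end{cases}
\end{equation}

\subsection{The Vertex}

Let $C$ be a component of $\Y^T$. We write $\langle\cdots\rangle^C_{g,\beta}$ for the descendant invariants of $C$ twisted by the class $e(-R^\bullet\pi_*f^*N_C)$. For a leg $\ell=(a,F)$ of $C$, set
\[
\phi_\ell:=[\pt]\prod_{\theta_k=0,\ w_k\neq0}w_k,
\]
where $[\pt]$ is the compactly supported top class of integral one on $F^{-1}$.

\begin{definition}\label{def:vertex}
The \textit{vertex} of $C$ is
\[
V_C:=\sum\frac{\lambda^{2g-2+l}Q^\beta}{l!\,m!}\Big\langle x^{\otimes m},\frac{\phi_{\ell_1}}{a_1-\psi},\dots,\frac{\phi_{\ell_l}}{a_l-\psi}\Big\rangle^C_{g,\beta}\ \prod_{i=1}^lD(\ell_i)\,p_{\ell_i}.
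\]
The sum is over $g$, $m$, $\beta$ and ordered tuples of legs $\ell_i=(a_i,F_i)$ of $C$, with $(l,\beta)\neq(0,0)$.
\end{definition}

The unstable terms of genus zero and degree zero are defined by
\begin{gather*}
\Big\langle\frac{\phi_\ell}{a-\psi}\Big\rangle:=a\ \text{ if $F$ is untwisted},\qquad
\Big\langle x,\frac{\phi_\ell}{a-\psi}\Big\rangle:=x|_F,\\
\Big\langle\frac{\phi_\ell}{a-\psi},\frac{\phi_{\ell'}}{a'-\psi}\Big\rangle:=\frac{\phi_{\ell'}|_F}{a+a'}\ \text{ if $F'=F^{-1}$ and $\dim F=0$},
\end{gather*}
and they are zero otherwise. The last denominator never vanishes. Indeed, $(a,F)$ and $(-a,F^{-1})$ have the same resonant lines, with opposite values of $v_k$. If $\dim F=0$, these values are nonzero, so the two ends cannot both be legs.

\subsection{Comparison with the Toric Vertex}\label{sec:toricvertex}

We recall the vertex of \cite{Ros14} in this notation. Let $G\subset SL_3(\C)$ be finite and diagonal, and let $w_1,w_2,w_3$ be indeterminates with sum zero. Indices are read modulo $3$. Let $G_i$ be the subgroup acting trivially on the $i$th axis, and let $g_i=|G/G_i|$.

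A disk on the $i$th axis is a pair $(d,h)\in\Z_{>0}\times G$ such that $s:=d/g_i$ is congruent to $\theta_i=\theta_i(h)$ modulo $\Z$. Its weight is $a=w_i/s$, and its disk function is
\[
D^+(i,d,h):=\frac{a^{\theta_1+\theta_2+\theta_3-1}}{d\,|G_i|\,\lfloor s\rfloor!}\,\frac{\Gamma(v_{i+1}+\theta_{i+2}+s)}{\Gamma(v_{i+1}-\theta_{i+1}+1)}.
\]
The quotient of Gamma functions is a polynomial in $v_{i+1}$, because
\[
\hat s:=s+\theta_{i+1}+\theta_{i+2}
\]
is a positive integer.

Ross's connected vertex $V_G(\lambda,x,p^1,p^2,p^3;\vec w)$ is given by the formula of Definition \ref{def:vertex} for $\mathcal{B}G\subset[\C^3/G]$, with these disks as legs, $D^+$ in place of $D$, and variables $p^i_{(d,h)}$. Here all three axes are oriented outward, and the terms without disks are dropped.

\begin{lemma}\label{lem:gamma}
If $N$ and $N'$ are integers with $N+N'=1-\hat s$, then
\[
P_i(\lfloor s\rfloor)\,P_{i+1}(N)\,P_{i+2}(N')=(-1)^{N'}d\,|G_i|\,D^+(i,d,h).
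\]
\end{lemma}

\begin{proof}
Put $v=v_{i+1}-\theta_{i+1}$, so that $v_{i+2}-\theta_{i+2}=-v-\hat s$. The three factors on the left are
\[
\frac{a^{-\lfloor s\rfloor}}{\lfloor s\rfloor!},\qquad a^{-N}\frac{\Gamma(v-N+1)}{\Gamma(v+1)},\qquad(-a)^{-N'}\frac{\Gamma(v+\hat s)}{\Gamma(v+\hat s+N')}.
\]
Now use $\hat s+N'=1-N$ and $\hat s-\lfloor s\rfloor=\theta_1+\theta_2+\theta_3$.
\end{proof}

Let $\ell$ be a leg of $\Y$, and let $(y,h)$ be a point of its sector such that $y$ has abelian isotropy $G$. Choose a resonant coordinate axis $i$ with $v_i>0$, and put $d=g_iv_i$. Then $(d,h)$ is a disk on the $i$th axis, and $n_i=\lfloor v_i\rfloor$. The other two lines are either both non-resonant, or both resonant with exactly one negative $v_k$. In each case \eqref{eq:nk} gives $n_{i+1}+n_{i+2}=1-\hat s$. By Lemma \ref{lem:gamma}, the substitution
\begin{equation}\label{eq:subst}
p^i_{(d,h)}=(-1)^{n_{i+2}(\ell)}\,d\,|G_i|\,p_\ell
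\end{equation}
turns $D^+(i,d,h)\,p^i_{(d,h)}$ into $D(\ell)\,p_\ell$ when $\vec w$ is specialized to the weights at $y$. This proves the following.

\begin{lemma}\label{lem:point}
Let $C$ be an isolated fixed point with abelian isotropy $G$. Then $V_C$ is obtained from $V_G$ by making the substitution \eqref{eq:subst} once for each leg, setting the remaining $p^i_{(d,h)}$ to zero, and specializing $\vec w$.
\end{lemma}

\section{Gluing Algorithm}\label{sec:gluing}

\subsection{The Geometric Setup}

Let $a>0$. An \textit{$a$-chain} is a $T$-fixed two-pointed stable map whose domain is a chain of footballs running from the first marking to the second, each with tangent weight $a$ at its initial point and $-a$ at its final point. For ends $\ell=(a,F)$ and $\ell'=(-a,F')$, let $\M(\ell,\ell')$ be the stack of $a$-chains whose markings map to $F$ and $F'$. It is open and closed in the fixed locus of the stack of stable maps, so it has a virtual class and a virtual normal bundle.

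The degree on such a chain of a linearized line bundle on $Y$ is the difference of its weights at $F$ and $F'$, divided by $a$. Hence these chains all have the same class $\beta(\ell,\ell')$, and only finitely many nonempty $\M(\ell,\ell')$ have degree below a given bound. Each is proper by (C1).

For a source $C$, the points which tend to $C$ as $\tau\to0$ form a smooth surface, with normal bundle $N_C^-$ along $C$. Let $A_C\subset\Y$ be its closure. The \textit{weight} of an invariant $\Q$-divisor at a fixed component is the restriction of its equivariant class to a point of that component.

Order the sources by the weights of a linearized ample line bundle. Then the matrix of weights of the divisors $A_C$ at the sources is triangular, and its diagonal entries are the nonzero weights of the bundles $N_C^-$. Thus the following definition makes sense.

\begin{definition}\label{def:tau}
Let $\Theta_C$ be the unique rational combination of the divisors $A_{C'}$ which has the weight of $N_C^-$ at $C$ and weight zero at every other source.
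\end{definition}

\subsection{Edge Terms}

Let $C$ be a source and $C'\neq C$ a sink.
\begin{itemize}
\item If $C'$ is a point with isotropy $G$ and negative weights $w',w''$, set
\[
\langle C,C'\rangle:=-\frac{\text{weight of $\Theta_C$ at $C'$}}{|G|\,w'w''}.
\]
\item If $C'$ is a curve with weights $(0,w,-w)$, set $\langle C,C'\rangle:=(\Theta_C\cdot C')/w$. The intersection number is taken on the stack $\Y$. We show in Appendix \ref{sec:app} that the support of $\Theta_C$ meets $C'$ in a compact set.
\end{itemize}
We also set $\langle C,C\rangle:=0$.

\begin{definition}\label{def:edge}
Let $\ell$ and $\ell'$ be legs of weights $a>0$ and $-a$. If both are special, set
\[
E(\ell,\ell'):=\sum_{f\in\M(\ell,\ell')}\frac1{|\aut(f)|}.
\]
If $\ell=(C,s)$ and $\ell'=(C',-s)$ are generic, set
\[
E(\ell,\ell'):=\frac{\langle C,C'\rangle}{s}.
\]
Otherwise set $E(\ell,\ell'):=0$.
\end{definition}

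We will see that the first sum has at most one term, which is a cover of a single orbit closure.

\subsection{Gluing Algorithm}

\begin{theorem}\label{thm:gluing}
The GW potential of $\Y$ is
\[
Z_\Y=\exp\Big(\sum_{\ell,\ell'}E(\ell,\ell')Q^{\beta(\ell,\ell')}\frac{\partial^2}{\partial p_\ell\,\partial p_{\ell'}}\Big)\prod_{C}\exp(V_C)\Big|_{p=0}.
\]
The sum is over pairs of legs of weights $a>0$ and $-a$, and the product is over the components of $\Y^T$.
\end{theorem}

\subsection{Proof of Gluing Formula}

We first compute the deformation theory of a chain. The next lemma uses neither the CY condition nor the dimension, and we will also apply it to a fourfold.

\begin{lemma}\label{lem:index}
Let $\ell,\ell'$ be ends with $\M(\ell,\ell')\neq\emptyset$. Then $R(\ell)=R(\ell')$, and $\M(\ell,\ell')$ has virtual dimension
\[
R(\ell)-1-R^-(\ell)-R^-(\ell').
\]
The class $1/e(N^{\vir})$ restricts to $D(\ell)D(\ell')$ at every point.
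\end{lemma}

\begin{proof}
Let $f$ be a chain, and write $e^w$ for the character of weight $w$. On a single football, the \v{C}ech complex of the two standard charts shows that the character of $H^0-H^1$ of $f^*T_\Y$ is a sum of two rational functions. A pole with tangent weight $\pm a$ contributes
\[
\sum_k\frac{e^{w_k\mp\theta_ka}}{1-e^{\mp a}}.
\]
The two branches at a node have opposite weights and inverse twistings. Their contributions add up to $\sum_{\theta_k=0}e^{w_k}$, which is the term subtracted by the normalization sequence. So only the two markings contribute.

We use primes for the data of $\ell'$. Expanding in powers of $e^{-a}$, the character for the whole chain is
\begin{equation}\label{eq:index}
\sum_k\sum_{j\geq0}e^{w_k-ja}-\sum_k\sum_{j<0}e^{w'_k+ja},
\end{equation}
with $j\in\theta_k+\Z$ in the first series and $j\in\theta'_k+\Z$ in the second. This character is a finite sum. Therefore the multisets $\{v_k-\theta_k\}$ and $\{\theta'_k-v'_k\}$ agree modulo $\Z$, where $v_k'=-w_k'/a$. It follows that $R(\ell)=R(\ell')$ and that
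\[
\sum_k\sum_{j\geq v_k}e^{w_k-ja}=\sum_k\sum_{j\leq v'_k}e^{w'_k+ja}.
\]
Subtracting this series from both terms of \eqref{eq:index} leaves
\[
\sum_k\Big(\sum_{0\leq j<v_k}-\sum_{v_k\leq j<0}\Big)e^{w_k-ja}+\sum_k\Big(\sum_{0\leq j\leq v'_k}-\sum_{v'_k<j<0}\Big)e^{w'_k+ja}.
\]
By \eqref{eq:disk}, the nonzero weights have inverse Euler class $D(\ell)D(\ell')$. The weight zero has multiplicity $-R^-(\ell)$ in the first sum and $R(\ell')-R^-(\ell')$ in the second.

Finally, each football has one infinitesimal automorphism and each node has one smoothing parameter. All of these have weight zero, and together they contribute $-1$ to the dimension.
\end{proof}

\begin{lemma}\label{lem:edge}
The virtual class of $\M(\ell,\ell')$ vanishes unless $\ell$ and $\ell'$ are legs. If they are legs, it is a zero-cycle of degree $E(\ell,\ell')$.
\end{lemma}

\begin{proof}
Suppose that a chain exists. Its first and last footballs provide a resonant line with $v_k>0$ at each end. If $R=1$, both ends are therefore special legs and the virtual dimension is zero. If $R=3$, then $R^-\geq1$ at both ends, because the weights add to zero and are not all zero. The virtual dimension is then at most zero, with equality exactly when both ends are generic legs. No chain joins a special leg to a generic one.

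Let $\ell$ be special. A node of the chain would have a resonant line of each sign. This is impossible, since $R=1$ at the node by Lemma \ref{lem:index} applied to a subchain. So the chain is irreducible. It is determined by its germ $z\mapsto z^{v_k}$ along the resonant line.

An invariant section of $f^*T_\Y$ is also determined by its germ, so the fixed part of $H^0$ has dimension at most one. The fixed part of $H^0-H^1$ has rank one. Hence the fixed part of $H^1$ vanishes, and that of $H^0$ comes from the automorphism of the domain. The chain is thus rigid and unobstructed in the fixed locus, and it contributes $1/|\aut(f)|$.

The degree for generic legs is computed in Appendix \ref{sec:app}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
A finite cover of $T$ acts on the domain of a fixed stable map. Each irreducible component is either fixed pointwise and mapped to $\Y^T$, or is a football covering an orbit closure, with no special points other than its poles.

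Call a node \textit{broken} if the tangent weights of its branches do not add to zero. Its smoothing parameter has nonzero weight, so it persists over the connected component of the fixed locus. Cut the domain at all broken nodes. The pieces are stable maps to components of $\Y^T$ and, once any unmarked extremities have been marked, chains.

The fixed locus is therefore a disjoint union indexed by decorated graphs, whose edges are the chains. Each piece is a fibre product of moduli stacks of these two kinds, divided by the automorphisms of the graph. As usual, we put an unstable vertex at each extremity of a chain which is unmarked, is marked, or is attached to another chain.

The obstruction theory is equivariantly compatible with cutting nodes \cite[Section 5]{AGV08}. We take its fixed and moving parts as in \cite{GP99}. The fixed part shows that the virtual class is the pullback of the product of the virtual classes along the diagonals of the sectors. The moving part contributes the following factors:
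\begin{itemize}
\item $e(-R^\bullet\pi_*f^*N_C)$ for each stable vertex;
\item $1/e(N^{\vir})$ for each chain;
\item $e(N)/(-\psi-\psi')$ for each broken node, where $N$ is the normal bundle of its sector in the inertia stack of $\Y$;
\item $-\psi$ for each extremity which we marked.
\end{itemize}

By Lemma \ref{lem:edge}, only graphs whose ends are all legs contribute, and each edge may be replaced by $E(\ell,\ell')$ times a point. At such a point, $-\psi$ restricts to $\pm a$ and $1/e(N^{\vir})$ restricts to $D(\ell)D(\ell')$. Pulling the point back along a diagonal and multiplying by $e(N)$ inserts $\phi_\ell$ at the adjacent vertex. Hence a stable vertex contributes the corresponding term of Definition \ref{def:vertex}.

The same rules give our conventions for the unstable vertices. In particular, two chains which meet on a one-dimensional sector contribute zero, since a zero-cycle is then pulled back along a diagonal of codimension one.

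The quantity $2g-2$ of the whole curve is the sum of $2g_v-2+l_v$ over the vertices. Every connected component has nonzero degree exactly when no vertex has $(l_v,\beta_v)=(0,0)$. The sum over possibly disconnected graphs is thus the Wick expansion of the stated formula.
\end{proof}

\section{Fixed Curves}\label{sec:curves}

\subsection{The Formula}

Let $C$ be a fixed curve. Number the tangent lines so that the weights are $(0,w,-w)$, and write $N_C=L_2\oplus L_3$. The generic isotropy group is $\mu_n$, acting on $L_2$ by its standard character. For $\theta\in\{\frac1n,\dots,\frac{n-1}n\}$, let $x_\theta$ be the restriction of $x$ to the sector of $e^{2\pi\ii\theta}\in\mu_n$. For $\rho$ as in Section \ref{sec:wreath}, set
\begin{align*}
\kappa_\rho&:=\ii\lambda n\sum_jc(\rho^j)-\sum_{j,\theta}|\rho^j|\,e^{\pi\ii(2j-1)\theta}x_\theta,\\
\tilde\kappa_\rho&:=\kappa_\rho-\pi\ii\sum_j(2j-1)|\rho^j|.
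\end{align*}

Choose distinct points $y_0,y_1,\dots,y_k$ of $C$, with $k\geq2$. We require that $y_0,y_1,y_2$ have isotropy $\mu_n$ and that every point with larger isotropy is on the list. We assign the legs of $C$ to these points as follows.
\begin{itemize}
\item A special leg has $\theta_1\neq0$, so it lies at a point with larger isotropy. It is assigned to that point.
\item The generic legs with $a>0$ are assigned to $y_1$, and those with $a<0$ to $y_2$.
\item No legs are assigned to $y_0$.
\end{itemize}

Let $y$ be one of these points, with isotropy $G$, and put $r=|G|/n$. In $V_G$, make the substitution \eqref{eq:subst} for the legs assigned to $y$. These lie on the second and third axes, and we set all other variables of those axes to zero. For a multiset $\eta$ of disks $(d,h)$ on the first axis, let $V^\bullet_{y,\eta}(\vec w)$ be the coefficient of $p^1_\eta$ in the resulting $\exp(V_G)$. Let $\chi_\rho(\eta)$ be the value of \eqref{eq:char} on the pairs $(d,\theta_2(h))$. Define
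\begin{equation}\label{eq:W}
W_{y,\rho}:=\lim_{w_1\to0}\ e^{-\kappa_\rho\frac{w_2}{rw_1}}\sum_{|\eta|=|\rho|}V^\bullet_{y,\eta}(\vec w)\,\chi_\rho(\eta)\prod_{(d,h)\in\eta}\Big(-\ii\,e^{\pi\ii(d/r+\theta_3(h))}\Big).
\end{equation}
The limit is taken coefficient by coefficient, with $w_2=w$.

If $C$ is compact, let $\gamma$ be the genus of its coarse curve and $[C]$ the class of that curve. Define $\delta\in\Q$ by requiring that $\deg f^*L_2=d\delta$ for maps $f$ of class $d[C]$.

\begin{theorem}\label{thm:curve}
The limits \eqref{eq:W} exist, and $W_{y_0,\rho}$ is invertible in $\C((\lambda))[[x]]$. If $C$ is compact, then
\[
\exp(V_C)=\sum_\rho Q^{|\rho|[C]}\,e^{\delta\tilde\kappa_\rho}\,W_{y_0,\rho}^{\,2-2\gamma-k}\prod_{i=1}^kW_{y_i,\rho}.
\]
If $C$ is not compact, then $\exp(V_C)=\prod_{i=1}^kW_{y_i,\emptyset}$.
\end{theorem}

The rest of this section contains the proof. We degenerate $C$ into a piece with trivial normal bundles and a collection of toric caps.

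\subsection{Relative Series}

A \textit{local curve} is a compact orbifold curve $B$ with trivial generic isotropy, together with two line bundles $M$ and $K$. We consider maps to the gerbe of $n$th roots of $M$. Let $L_2$ be the universal root and put $L_3=K\otimes L_2^{-1}$. We give these bundles the weights $w$ and $-w$, and twist by $e(-R^\bullet\pi_*f^*(L_2\oplus L_3))$.

A compact fixed curve $C$ is of this form: take for $B$ the rigidification of $C$, and put $M=L_2^{\otimes n}$ and $K=\omega_B$. By deformation invariance, the invariants of a local curve depend only on the genus, the degrees of $M$ and $K$, and the local data at the orbifold points.

We work relative to some ordinary points of $B$. A relative condition in degree $d$ is a conjugacy class $\mu$ of $\mu_n\wr S_d$. Its parts record the contact orders and the ages of $f^*L_2$. Let $Z(\mu^1,\dots,\mu^N)$ be the series of relative invariants, with insertions of $x$ and of legs as in Definition \ref{def:vertex}, under the following conventions.
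\begin{itemize}
\item The domain may be disconnected, but each connected component has positive degree or carries a leg.
\item The relative markings are unordered.
\item The exponent of $\lambda$ is $2g-2$ plus the number of legs and relative markings.
\item A relative marking of age $\theta$ is weighted by $\epsilon(\theta)$, where $\epsilon(0):=\ii w$ and $\epsilon(\theta):=\ii e^{-\pi\ii\langle-\theta\rangle}$ for $\theta\neq0$.
\end{itemize}

Suppose that $B$ degenerates to a curve with an ordinary node. By the normalization sequence, the twisting class splits, with a factor $-w^2$ for each untwisted node of the domain over it and a factor $1$ for each twisted one. In both cases the factor is $\epsilon(\theta)\epsilon(-\theta)$. The degeneration formula \cite{AF16} therefore takes the form
\begin{equation}\label{eq:degen}
Z=\sum_\mu Z'(\mu)\,z_\mu\,Z''(\mu^{-1}),
\end{equation}
where any other relative conditions are suppressed.

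A \textit{cap} is a rational local curve with one relative point. We define its coefficients $c_\rho$ by
\[
Z(\mu)=\sum_\rho c_\rho\frac{\chi_\rho(\mu)}{z_\mu},\qquad\text{that is,}\qquad c_\rho=\sum_\mu Z(\mu)\chi_\rho(\mu^{-1}).
\]

\subsection{The Trivial Piece}

Suppose that $B$ has genus $\gamma$, no orbifold points and no legs, and that $M$ and $K$ are trivial. The Mumford relation for cyclic covers \cite[Proposition 3.2]{BGP08} says that the twisting class is the scalar
\[
w^{\,g-1+\sum\theta}\,(-w)^{\,g-1+\sum\langle-\theta\rangle},
\]
where the sums are over all markings. Let $l_0$ be the number of relative markings. With our conventions, the whole integrand is
\begin{equation}\label{eq:mumford}
(\ii\lambda w)^{2g-2+l_0}\prod_{\text{interior markings}}w\,e^{\pi\ii(1-\theta)}x_\theta.
\end{equation}

If there are $m$ interior markings, the virtual dimension is $b+m$, where
\[
b=2g-2+l_0-d(2\gamma-2+N)
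\]
is the degree of the branch divisor away from the relative points. We have $b\geq0$ whenever the moduli stack is nonempty. Since the integrand is a scalar, only $b=m=0$ contributes. The moduli stack then parametrizes principal $\mu_n\wr S_d$ bundles with prescribed monodromies, and Frobenius's formula gives
\begin{equation}\label{eq:trivial}
Z(\mu^1,\dots,\mu^N)=\sum_{|\rho|=d}u_\rho^{\,2-2\gamma-N}\prod_{i=1}^N\frac{\chi_\rho(\mu^i)}{z_{\mu^i}},\qquad u_\rho:=\frac{\dim\rho}{(\ii\lambda wn)^{d}\,d!}.
\end{equation}

\subsection{The Caps}

Let $y$ be one of the chosen points. Consider a cap with relative point $\infty$ which is isomorphic near $0$ to $(C,N_C)$ near $y$. We require that $B$ has no orbifold points away from $0$ and that $K=\omega_B(\infty)$. The cap carries the legs assigned to $y$. Let $\delta_y$ be the degree of $L_2$, normalized in the same way as $\delta$.

\begin{lemma}\label{lem:cap}
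The limit \eqref{eq:W} exists, and this cap has coefficients $e^{\delta_y\tilde\kappa_\rho}W_{y,\rho}$.
\end{lemma}

\begin{proof}
A two-dimensional torus acts on the cap and its bundles, with weights $w_1,w_2,w_3$ at $0$ adding to zero. At $\infty$ the tangent weight is $-rw_1$, and $L_2$ and $L_3$ have weights $w'$ and $-w'$, where
\[
w':=w_2-\delta_yrw_1.
\]
We use $w'$ in place of $w$ in the factors $\epsilon(\theta)$.

Lift each leg to the corresponding insertion of $V_G$, which is supported over $0$. These insertions and the twisting class are regular at $w_1=0$. By Section \ref{sec:toricvertex}, they specialize there to the original ones. The same is true of the unstable terms. In particular, the term with two generic legs tends to zero, because it is divisible by $w_1$ and the two legs have weights of the same sign. The moduli stacks are proper, so the equivariant series is regular at $w_1=0$ and its value there is the series we want. We compute it by relative localization \cite{GV05}, in the orbifold form used in \cite{Zon12,RZ13}.

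A fixed map consists of a part over $0$, covers of the cap by footballs, and possibly a map to the rubber over $\infty$.

\smallskip
\noindent\textit{The covers.} A cover is determined by a disk $(d,h)$ on the first axis, and it has $dn$ automorphisms. Put $s=d/r$. The age of $f^*L_2$ at $\infty$ is $\theta'=\langle d\delta_y-\theta_2\rangle$. By Riemann-Roch, the Euler characteristics of $f^*L_2$ and $f^*L_3$ are
\[
N_2=1+d\delta_y-\theta_2-\theta',\qquad N_3=1-d\delta_y-s-\theta_3-\langle-\theta'\rangle.
\]
The logarithmic tangent bundle and the two normal bundles contribute $P_1(\lfloor s\rfloor)P_2(N_2)P_3(N_3)$.

If $\theta'\neq0$, then $N_2+N_3=1-\hat s$. If $\theta'=0$, then $N_2+N_3=2-\hat s$ and $P_2(N_2)=P_2(N_2-1)/w'$. In both cases Lemma \ref{lem:gamma} shows that the contribution of the cover, including $\epsilon(\theta')$ and its automorphisms, is
\begin{equation}\label{eq:cover}
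\ii\,e^{-\pi\ii\langle-\theta'\rangle}e^{-\pi\ii N_3}D^+(1,d,h)=-\ii\,e^{\pi\ii(d\delta_y+s+\theta_3)}D^+(1,d,h).
\end{equation}

\smallskip
\noindent\textit{The part over $0$.} Let $\eta$ be the multiset of covers. The part over $0$, together with the factors $D^+(1,d,h)$, contributes $V^\bullet_{y,\eta}(\vec w)$ by definition. The covers meet $\infty$ in the class $\mu$ with $\mu^{-1}=\{(d,\theta_2-d\delta_y)\}$. By \eqref{eq:char},
\begin{equation}\label{eq:shift}
\chi_\rho(\mu^{-1})=e^{-2\pi\ii\delta_y\sum_jj|\rho^j|}\chi_\rho(\eta).
\end{equation}

\smallskip
\noindent\textit{The rubber.} The rubber carries no legs, so each connected component of its domain has positive degree. It is attached as in \eqref{eq:degen}. Its integrand is \eqref{eq:mumford}, with $w'$ in place of $w$, divided by $-rw_1-\psi$. Here $\psi$ is the cotangent class of the target. In this case $b=2g-2+l_0$, and the virtual dimension is $b+m-1$.

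The integral of $b!\,\psi^{b+m-1}$ is a double Hurwitz number for $\mu_n\wr S_d$ \cite{Zon12,RZ13}. It counts covers with $b$ further points of class $\{(2,0),(1,0),\dots\}$ and one point of class $\{(1,\theta),(1,0),\dots\}$ for each interior marking of age $\theta$. Indeed, this number is the degree of the branch map to the quotient by $S_b$ of the Losev-Manin space, and the top power of $\psi$ has integral one on that space.

Summing over $b$ and the markings and using \eqref{eq:central}, we find that the rubber multiplies the coefficient of $\rho$ by
\begin{equation}\label{eq:rubber}
\exp\Big(-\frac{w'}{rw_1}\kappa_\rho\Big)=e^{\delta_y\kappa_\rho}\,e^{-\kappa_\rho\frac{w_2}{rw_1}}.
\end{equation}
The constant term accounts for the maps without rubber.

\smallskip
The factors involving $\delta_y$ in \eqref{eq:cover}, \eqref{eq:shift} and \eqref{eq:rubber} multiply to $e^{\delta_y\tilde\kappa_\rho}$. The remaining factors form the expression in \eqref{eq:W}.
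\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}

Let $c^+_\rho$ be the coefficients of the cap with no orbifold points and no legs, with $M$ trivial and $\deg K=1$. The cap of $y_0$ with $\delta_{y_0}=0$ has $\deg K=-1$. The trivial cap degenerates to a trivial rational piece with these two caps attached. By \eqref{eq:degen}, \eqref{eq:trivial} and Lemma \ref{lem:cap}, we have $u_\rho=u_\rho^{-1}c^+_\rho W_{y_0,\rho}$. Hence $W_{y_0,\rho}$ is invertible and
\begin{equation}\label{eq:inverse}
c^+_\rho=u_\rho^2\,W_{y_0,\rho}^{-1}.
\end{equation}

Let $C$ be compact and put $k'=2\gamma-2+k\geq0$. Blow up $k+k'$ points in the central fibre of a trivial family of coarse curves, and let the sections through $y_1,\dots,y_k$, with their orbifold structure, pass into the first $k$ exceptional curves. The legs go with the points to which they are assigned. By twisting with the exceptional curves, we can change the degrees of $M$ and $K$ on them by arbitrary integers.

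We arrange that the first $k$ exceptional curves are the caps of Lemma \ref{lem:cap}, with $\sum\delta_{y_i}=\delta$, and that the others are the caps of \eqref{eq:inverse}. Since
\[
\deg\omega_B=2\gamma-2+\sum_{i=1}^k\Big(1-\frac1{r_i}\Big)=k'-\sum_{i=1}^k\frac1{r_i},
\]
both $M$ and $K$ then have degree zero on the main component. That component is therefore a deformation of the trivial piece. The coefficient of $Q^{d[C]}$ in $\exp(V_C)$ is
\[
\sum_{|\rho|=d}u_\rho^{\,2-2\gamma-k-k'}(c^+_\rho)^{k'}\prod_{i=1}^ke^{\delta_{y_i}\tilde\kappa_\rho}W_{y_i,\rho}.
\]
The exponent of $u_\rho$ is $-2k'$, so \eqref{eq:inverse} gives the stated formula.

If $C$ is not compact, every map to $C$ has degree zero, and every term of $V_C$ has a leg. Represent each $\phi_\ell$ by a class supported at its assigned point. A connected term vanishes unless all of its legs are assigned to the same point $y_i$, and it then depends only on a neighborhood of $y_i$. It therefore agrees with the corresponding degree zero term of the cap. Lemma \ref{lem:cap} with $\rho=\emptyset$ completes the proof.\qed

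\section{Examples}\label{sec:examples}

\subsection{Smooth Case}

Suppose that $\Y=Y$ is smooth, and set $q=e^{\ii\lambda}$. A fixed curve has weights $(0,1,-1)$, and its legs are the ends $(C,s)$ with $s\in\Z\setminus\{0\}$. For a partition $\rho$, set
\[
e_\rho(s):=\frac1{q^{s/2}-q^{-s/2}}+\sum_{j\geq1}\Big(q^{s(\rho_j-j+\frac12)}-q^{s(-j+\frac12)}\Big).
\]
We write $\sch_\nu(p)=\sum_\mu\chi_\nu(\mu)p_\mu/z_\mu$ for the Schur function in terms of power sums, and $\sch_\nu$ for its value at $p_s=e_\emptyset(s)$. Let $\mathsf{C}_{\nu^1\nu^2\nu^3}(q)$ be the topological vertex of \cite{AKMV05} in the canonical framing.

\begin{theorem}\label{thm:smooth}
The potential of $Y$ is given by Theorem \ref{thm:gluing} with the following series. For an isolated fixed point,
\[
\exp(V_C)=\sum_{\nu^1,\nu^2,\nu^3}\mathsf{C}_{\nu^1\nu^2\nu^3}(q)\prod_{i=1}^3q^{c(\nu^i)\frac{w_{i+1}}{w_i}}\,\sch_{\nu^i}(\ii p^i),
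\]
with the substitutions of Lemma \ref{lem:point}. For a compact fixed curve of genus $\gamma$ with $\deg N_C^+=\delta$,
\begin{multline*}
\exp(V_C)=\sum_\rho\big((-1)^\delta Q^{[C]}\big)^{|\rho|}\,q^{\delta c(\rho)}\,\sch_\rho^{\,2-2\gamma}\\
\cdot\exp\Big(\ii\sum_{s\neq0}\operatorname{sgn}(s)(-1)^{s-1}e_\rho(s)\,p_{(C,s)}\Big).
\end{multline*}
For a noncompact fixed curve, only the term $\rho=\emptyset$ is kept.
\end{theorem}

\begin{proof}
The right side of the first formula is $\exp(V_G)$ for the trivial group, by \cite{LLLZ09,MOOP11}; see \cite[Section 6.1]{Ros14} for this normalization. So the first formula follows from Lemma \ref{lem:point}. Its one-leg case gives $W_{y_0,\rho}=(-1)^{|\rho|}\sch_\rho$. Since $\tilde\kappa_\rho=\ii\lambda c(\rho)+\pi\ii|\rho|$, Theorem \ref{thm:curve} gives the second formula at $p=0$.

To evaluate the legs, repeat the proof of Theorem \ref{thm:curve}, but leave them on the trivial piece. By \eqref{eq:disk}, the leg $\ell=(C,s)$ has $D(\ell)=\operatorname{sgn}(s)(-1)^{s-1}$. It inserts
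\[
-\lambda D(\ell)\sum_{j\geq0}s^{j+1}\psi^j[\pt].
\]
By the dimension constraint, an insertion $\psi^j[\pt]$ raises the exponent in \eqref{eq:mumford} by $j$.

The GW/Hurwitz correspondence \cite{OP06} states that, in the untwisted relative theory of a curve, this insertion multiplies the summand of $\rho$ in Frobenius's formula by the coefficient of $z^{j+1}$ in the Laurent expansion of $\sum_{i\geq1}e^{z(\rho_i-i+1/2)}$. That expansion is $1/z+O(z)$. Summing over $j$, the stable terms contribute
\[
\ii D(\ell)\Big(e_\rho(s)-\frac1{\ii\lambda s}\Big).
\]
The unstable term with a single leg adds $D(\ell)/(\lambda s)$, so the total is $\ii D(\ell)e_\rho(s)$. The degree zero terms are local on $C$, which gives the noncompact case.
\end{proof}

\subsection{Toric Case}

Let $\Y$ be toric. Given a bound on the degree, choose the circle so generically that the only chains within the bound are covers of toric lines. Only these chains enter the proof of Theorem \ref{thm:gluing} in that range.

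A cover $f$ of degree $d$ of a line with isotropy $G_e$ joins two special legs and has $E=1/(d|G_e|)$. The substitution \eqref{eq:subst} at its two ends turns this into $\pm d|G_e|$. Order the axes at both ends so that the same normal bundle $L$ has index $i+2$. By the proof of Lemma \ref{lem:index}, the two exponents in \eqref{eq:subst} then add up to $h^0(f^*L)-h^1(f^*L)$. These are the edge factor and the sign of \cite{Ros14}, so we recover Ross's theorem.

For small weights, generic edges appear. Let $Y=K_{\proj^2}$, with the circle acting on $\proj^2$ with weights $0,1,3$. The fixed points $C_0,C_1,C_2$ have weights
\[
(1,3,-4),\qquad(-1,2,-1),\qquad(-3,-2,5).
\]
The only source is $C_0$, and $\Theta_{C_0}=\proj^2$. Hence $\langle C_0,C_1\rangle=1$ and $\langle C_0,C_2\rangle=-\frac56$.

The second number can be checked by perturbing the weights to $0,1+\varepsilon,3$ in the toric graph sum and letting $\varepsilon\to0$. After division by the disk functions, the triple cover of $C_0C_2$ contributes $-\frac13$. The union of $C_0C_1$ with the double cover of $C_1C_2$ contributes $-\frac12$.

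\subsection{Local Ruled Surfaces}\label{sec:ruled}

Let $S$ be obtained from a ruled surface $\proj(L\oplus\mathcal{O})$ over a curve of genus $\gamma$ by blowing up $k$ distinct points of an invariant section. Rotation of the fibres lifts canonically to the total space $\pi:Y=K_S\to S$.

Let $C_0$ and $C_\infty$ be the fixed sections, with normal weights $1$ and $-1$ in $S$ and self-intersections $b_0$ and $b_\infty$. Write the singular fibres as $B_i\cup B_i'$, where $B_i$ meets $C_0$. The other fixed components are the affine lines $\Lambda_i=\pi^{-1}(B_i\cap B_i')$.

All compact orbit closures lie in $S$, so (C1) holds. The set $Y^+$ is the union of
\[
A_{C_0}=S,\qquad A_{C_\infty}=\pi^{-1}(C_\infty),\qquad A_{\Lambda_i}=\pi^{-1}(B'_i).
\]
The first is compact, the second is a line bundle with positive weight, and the third is the blow-up of $\C^2$ with weights $(0,1)$. So (C2) holds.

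We have $\Theta_{C_0}=S+\pi^{-1}(C_\infty)$, and $\Theta_C=A_C$ for the other sources. By adjunction,
\[
\langle C_0,C_\infty\rangle=2\gamma-2,\qquad\langle C_0,\Lambda_i\rangle=\langle\Lambda_i,C_\infty\rangle=1,
\]
and all other pairings vanish. The values of $\delta$ are $b_0$ for $C_0$ and $2\gamma-2-b_\infty$ for $C_\infty$.

Apply Theorem \ref{thm:smooth} and transpose the partition on $C_\infty$, using $e_{\sigma'}(s)=-e_\sigma(-s)$ and $\sch_{\sigma'}=q^{-c(\sigma)}\sch_\sigma$. Writing $f$ for the fibre class, we obtain
\begin{multline*}
Z_Y=\sum_{\rho,\sigma}\big((-1)^{b_0}Q^{C_0}\big)^{|\rho|}\big((-1)^{b_\infty}Q^{C_\infty}\big)^{|\sigma|}\,q^{b_0c(\rho)+b_\infty c(\sigma)}\,(\sch_\rho\sch_\sigma)^{2-2\gamma}\\
\cdot\exp\Big((2-2\gamma)\sum_{s\geq1}\frac{Q^{sf}}{s}e_\rho(s)e_\sigma(s)\Big)\\
\cdot\prod_{i=1}^k\exp\Big(-\sum_{s\geq1}\frac{e_\emptyset(s)}{s}\big(Q^{sB_i}e_\rho(s)+Q^{sB'_i}e_\sigma(s)\big)\Big).
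\end{multline*}
For $\gamma=k=0$, this is the familiar vertex formula for a local Hirzebruch surface.

\appendix

\section{Localization and Generic Edges}\label{sec:app}

Fix a source $C$ and an integer $s>0$. For a sink $C'$, let $m(C')$ be the degree of the virtual class of $\M((C,s),(C',-s))$. We complete the proof of Lemma \ref{lem:edge} by showing that
\begin{equation}\label{eq:goal}
s\,m(C')=\langle C,C'\rangle.
\end{equation}
A chain has positive degree, so it cannot return to $C$. We may therefore assume that $C'\neq C$.

\subsection{Localization Setup}

Consider the Seidel space
\[
\mathcal{E}:=\big[\Y\times(\C^2\setminus0)/\C^*\big],\qquad\sigma\cdot(y,z_0,z_1)=(\sigma^s\cdot y,\sigma z_0,\sigma z_1).
\]
It is a $\Y$-bundle over $\proj^1$, with coordinate $z=z_1/z_0$ on the base, and $T$ acts on it fibrewise. A second torus $T'=\C^*$ acts by $(y,z)\mapsto(\tau^s\cdot y,\tau z)$ on the chart $\Y\times\C$. It commutes with $T$ and acts trivially on the fibre over $\infty$.

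Let $\mathcal{N}$ be the stack of chains for $T'$ in $\mathcal{E}$ which have degree one over $\proj^1$, start at $C$ in the fibre over $0$, and end at an untwisted marking. Since $T'$ acts trivially over $\infty$, the last football of such a chain is the one which dominates $\proj^1$. It is the section $z\mapsto(z^s\cdot y,z)$, where $y\in Y^+$ is its value at $\infty$. The other footballs form a possibly empty $\frac1s$-chain in $\Y$.

All four lines are resonant at the final end, and $R^-=0$ there. By Lemma \ref{lem:index}, all four are resonant at the initial end, where $R^-=1$. Hence $\mathcal{N}$ has virtual dimension $2$.

\begin{lemma}
Evaluation at the last marking, $ev:\mathcal{N}\to\Y$, is proper.
\end{lemma}

\begin{proof}
The degree of these chains is fixed by the weights at their ends, so $\mathcal{N}$ is of finite type. The chains whose last marking lies in a given compact set stay in a compact subset of $\mathcal{E}$. This follows from (C1) for the footballs over $0$, and from (C2) for the part of the section over $|z|\leq1$. Over $|z|\geq1$, the section is constant in the other chart.

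Consider a family of chains over a punctured curve whose evaluation extends over the puncture. The coarse maps have a stable limit in a projective compactification of the coarse space of $\mathcal{E}$. By the previous paragraph, this limit avoids the boundary. The stack of twisted stable maps is proper over that of coarse stable maps \cite{AV02}, and $\mathcal{N}$ is closed in it. So the family has a limit in $\mathcal{N}$ after base change.
\end{proof}

The image $X$ of $ev$ is closed, invariant and contained in $Y^+$. Every fixed component has a negative weight, so $\dim X\leq2$, and each two-dimensional component of $X$ is one of the divisors $A_{C''}$. Hence the $T$-equivariant class
\[
\Theta:=ev_*[\mathcal{N}]^{\vir}
\]
on $X$ is a rational combination of these divisors. If $C'\neq C$ is a fixed component, then $X\cap C'$ consists of endpoints of chains in $\Y$. It is therefore compact by (C1).

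\subsection{Proof of Formula}

We compute $\Theta$ by virtual localization with respect to $T$ \cite{GP99,AKLPR22}. A point of $\mathcal{N}$ is fixed exactly when $y$ lies in a fixed component $C'$. The section then has the twisting of $(C',s)$ at $0$, and these sections are parametrized by $C'$.

Along a line of weight $w_k$, the space $H^0$ of such a section is spanned by the $z^j$ with $0\leq j\leq sw_k$, and $H^1$ by the $z^j$ with $sw_k<j<0$. Here $j\equiv sw_k$ modulo $\Z$. The monomial $z^j$ is fixed by $T'$ only when $j=sw_k$. So the section has no $T'$-fixed obstructions, and it contributes $N^+_{C'}$ to the normal bundle of the fixed locus in $\mathcal{N}$.

If $C'=C$, the section is the whole chain. Otherwise it is attached to a chain in $\M((C,s),(C',-s))$ at a node whose smoothing has $T$-weight $-t/s$. The $T'$-fixed deformations and obstructions of this chain are fixed by $T$. By the first paragraph of the proof of Lemma \ref{lem:edge}, its virtual class is a zero-cycle if $C'$ is a sink and vanishes otherwise. Therefore, in the localized equivariant Chow group of $X$,
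\[
\Theta=\frac{[C]}{e(N_C^+)}-\frac st\sum_{\text{sinks }C'\neq C}\frac{\zeta_{C'}}{e(N_{C'}^+)},
\]
where $\zeta_{C'}$ is a zero-cycle of degree $m(C')$ on $X\cap C'$.

By the self-intersection formula, $\Theta$ restricts to $e(N_C^-)$ on $C$ and to
\begin{equation}\label{eq:restrict}
-\frac st\,e(N_{C'}^-)\,\zeta_{C'}
\end{equation}
on a sink $C'\neq C$. It restricts to zero on the other components. A source which is also a sink is a curve, and \eqref{eq:restrict} has weight zero on a curve. So $\Theta$ satisfies the conditions of Definition \ref{def:tau}, and $\Theta=\Theta_C$.

The identity \eqref{eq:restrict} holds with supports in the compact set $X\cap C'$. Dividing by $e(N^-_{C'})$ and integrating gives
\[
s\,m(C')=-t\int_{C'}\frac{\Theta_C}{e(N^-_{C'})}.
\]
The right side is $\langle C,C'\rangle$, whether $C'$ is a point or a curve. This proves \eqref{eq:goal}.

\begin{thebibliography}{AKLPR22}

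\bibitem[AF16]{AF16} D.~Abramovich and B.~Fantechi. Orbifold techniques in degeneration formulas. {\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 16, 2016.

\bibitem[AGV08]{AGV08} D.~Abramovich, T.~Graber, and A.~Vistoli. Gromov-Witten theory of Deligne-Mumford stacks. {\em Amer. J. Math.}, 130, 2008.

\bibitem[AHR20]{AHR20} J.~Alper, J.~Hall, and D.~Rydh. A Luna \'etale slice theorem for algebraic stacks. {\em Ann. of Math.}, 191, 2020.

\bibitem[AKLPR22]{AKLPR22} D.~Aranha, A.~Khan, A.~Latyntsev, H.~Park, and C.~Ravi. Virtual localization revisited. arXiv:2207.01652.

\bibitem[AKMV05]{AKMV05} M.~Aganagic, A.~Klemm, M.~Mari\~no, and C.~Vafa. The topological vertex. {\em Comm. Math. Phys.}, 254, 2005.

\bibitem[AV02]{AV02} D.~Abramovich and A.~Vistoli. Compactifying the space of stable maps. {\em J. Amer. Math. Soc.}, 15, 2002.

\bibitem[BGP08]{BGP08} J.~Bryan, T.~Graber, and R.~Pandharipande. The orbifold quantum cohomology of $\C^2/\Z_3$ and Hurwitz-Hodge integrals. {\em J. Algebraic Geom.}, 17, 2008.

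\bibitem[BP08]{BP08} J.~Bryan and R.~Pandharipande. The local Gromov-Witten theory of curves. {\em J. Amer. Math. Soc.}, 21, 2008.

\bibitem[DF05]{DF05} D.-E. Diaconescu and B.~Florea. Localization and gluing of topological amplitudes. {\em Comm. Math. Phys.}, 257, 2005.

\bibitem[DFS06]{DFS06} D.-E. Diaconescu, B.~Florea, and N.~Saulina. A vertex formalism for local ruled surfaces. {\em Comm. Math. Phys.}, 265, 2006. arXiv:hep-th/0505192.

\bibitem[FLYZ26]{FLYZ26} B.~Fang, C.-C.~M. Liu, S.~Yu, and Z.~Zong. All-genus open mirror symmetry for toric Calabi-Yau 3-orbifolds with multiple branes. arXiv:2609.12955.

\bibitem[FLZ20]{FLZ20} B.~Fang, C.-C.~M. Liu, and Z.~Zong. On the remodeling conjecture for toric Calabi-Yau 3-orbifolds. {\em J. Amer. Math. Soc.}, 33, 2020.

\bibitem[GP99]{GP99} T.~Graber and R.~Pandharipande. Localization of virtual classes. {\em Invent. Math.}, 135, 1999.

\bibitem[GV05]{GV05} T.~Graber and R.~Vakil. Relative virtual localization and vanishing of tautological classes on moduli spaces of curves. {\em Duke Math. J.}, 130, 2005.

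\bibitem[HO17]{HO17} H.~Hayashi and K.~Ohmori. 5d/6d DE instantons from trivalent gluing of web diagrams. {\em J. High Energy Phys.}, 2017.

\bibitem[Iri17]{Iri17} H.~Iritani. Shift operators and toric mirror theorem. {\em Geom. Topol.}, 21, 2017.

\bibitem[LLLZ09]{LLLZ09} J.~Li, C.-C.~M. Liu, K.~Liu, and J.~Zhou. A mathematical theory of the topological vertex. {\em Geom. Topol.}, 13, 2009.

\bibitem[LLZ03]{LLZ03} C.-C.~M. Liu, K.~Liu, and J.~Zhou. A proof of a conjecture of Mari\~no-Vafa on Hodge integrals. {\em J. Differential Geom.}, 65, 2003.

\bibitem[LS18]{LS18} C.-C.~M. Liu and A.~Sheshmani. Stacky GKM graphs and orbifold Gromov-Witten theory. arXiv:1807.05697.

\bibitem[Mac95]{Mac95} I.~G. Macdonald. {\em Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

\bibitem[MM15]{MM15} A.~Musta\c{t}\u{a} and A.~Musta\c{t}\u{a}. Gromov-Witten invariants for varieties with $\C^*$ action. arXiv:1505.01471.

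\bibitem[MOOP11]{MOOP11} D.~Maulik, A.~Oblomkov, A.~Okounkov, and R.~Pandharipande. Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds. {\em Invent. Math.}, 186, 2011.

\bibitem[MT06]{MT06} D.~McDuff and S.~Tolman. Topological properties of Hamiltonian circle actions. {\em Int. Math. Res. Pap.}, 2006. arXiv:math/0404338.

\bibitem[OP06]{OP06} A.~Okounkov and R.~Pandharipande. Gromov-Witten theory, Hurwitz theory, and completed cycles. {\em Ann. of Math.}, 163, 2006.

\bibitem[OP10]{OP10} A.~Okounkov and R.~Pandharipande. Quantum cohomology of the Hilbert scheme of points in the plane. {\em Invent. Math.}, 179, 2010.

\bibitem[Ros14]{Ros14} D.~Ross. Localization and gluing of orbifold amplitudes: the Gromov-Witten orbifold vertex. {\em Trans. Amer. Math. Soc.}, 366, 2014. arXiv:1109.5995.

\bibitem[Ros15]{Ros15} D.~Ross. On the Gromov-Witten/Donaldson-Thomas correspondence and Ruan's conjecture for Calabi-Yau 3-orbifolds. {\em Comm. Math. Phys.}, 340, 2015.

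\bibitem[RZ13]{RZ13} D.~Ross and Z.~Zong. The gerby Gopakumar-Mari\~no-Vafa formula. {\em Geom. Topol.}, 17, 2013.

\bibitem[RZ15]{RZ15} D.~Ross and Z.~Zong. Cyclic Hodge integrals and loop Schur functions. {\em Adv. Math.}, 285, 2015.

\bibitem[Zon12]{Zon12} Z.~Zong. A formula of the one-leg orbifold Gromov-Witten vertex and Gromov-Witten invariants of the local $\mathcal{B}\Z_m$ gerbe. arXiv:1204.1753.

\bibitem[Zon16]{Zon16} Z.~Zong. Equivariant Gromov-Witten theory of GKM orbifolds. arXiv:1604.07270.

\end{thebibliography}

\end{document}
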